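\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\deth}{\det{}_{\hh}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cas}{cas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal summability in the Grothendieck-Lidskii formula]{Optimal summability conditions in the Grothendieck-Lidskii formula for quaternionic operators}
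\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coefficient sequences $\{\mu_n\}$ of Fredholm kernels for which the quaternionic Grothendieck-Lidskii formula is valid in every locally convex space. With the eigenvalues arranged by decreasing modulus, the necessary and sufficient condition is $\mu_n=o(n^{-3/2})$. We also find the exact conditions under which the eigenvalue series converges absolutely, under which the trace is determined by the eigenvalues, and under which it is determined by the operator. These four conditions are distinct. Along the way, we construct an explicit kernel with coefficients $n^{-3/2}$, nonzero trace, and zero operator, thus removing the logarithm from Davie's example. The results also hold over the complex field, and they have sharp counterparts in subspaces of $\ell^p$, $p>2$.
\end{abstract}

\maketitle

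MSC2020 classification, primary: 47B10, 47S05. Secondary: 46B28, 46S05.

\section{Introduction}

The purpose of this paper is to find the exact range of validity of the Grothendieck-Lidskii formula in terms of the coefficients of a Fredholm kernel
\begin{equation}\label{EQkernel}
u=\sum_{k=1}^\infty \mu_k\, x_k\otimes x_k',\qquad \mu_1\geq\mu_2\geq\cdots>0,\qquad \sum_{k=1}^\infty\mu_k<\infty,
\end{equation}
where $\{x_k\}$ and $\{x_k'\}$ are suitably bounded sequences in a locally convex space and in its dual.

For complex spaces, Grothendieck \cite{GroPTT} proved that if $\{\mu_k\}\in\ell^{2/3}$, then
\[
\tr u=\sum_{k=1}^\infty\lambda_k,\qquad \det(I+zu)=\prod_{k=1}^\infty(1+\lambda_kz),
\]
where the $\lambda_k$ are the eigenvalues of the operator $\Gamma(u)$ induced by $u$. For quaternionic spaces, Cerejeiras, Colombo, Debernardi Pinos, K\"ahler, and Sabadini \cite{CCDKS} introduced traces $T_{\hh,k}$ and a determinant $\deth$ modelled on companion matrices. Their main theorem \cite[\S 6.4]{CCDKS} states that, again for $\{\mu_k\}\in\ell^{2/3}$, the standard eigenvalues of $\Gamma(u)$ satisfy
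\begin{align}
T_{\hh,1}(u)&=2\sum_{k=1}^\infty\Re(\lambda_k),\label{EQtrace}\\
T_{\hh,2}(u)&=\sum_{k=1}^\infty|\lambda_k|^2+4\sum_{k=1}^\infty\sum_{l=k+1}^\infty\Re(\lambda_k)\Re(\lambda_l),\label{EQtrace2}\\
\deth(I+zu)&=\prod_{k=1}^\infty\big(1+2\Re(\lambda_k)z+|\lambda_k|^2z^2\big).\label{EQdet}
\end{align}

More is known in complex Banach spaces. Combining eigenvalue estimates from \cite{HP} with a theorem of White \cite{White}, Reinov \cite[\S IV]{Re14} obtained the trace formula for coefficients in the Lorentz space $\ell^{2/3,1}$. This is the weakest condition on the coefficients under which we have found the formula in the literature. He also noted \cite[\S III]{Re14} that $\Gamma(u)$ determines $u$ when $\mu_n=o(n^{-3/2})$. The question of the optimal Lorentz space for this uniqueness problem is raised in \cite{Re23}. In the negative direction, Davie's probabilistic version \cite{Davie} of Enflo's construction \cite{Enflo} gives a kernel with nonzero trace, zero operator, and coefficients of order $n^{-3/2}(\log n)^{1/2}$. For results that restrict the geometry of the space, see \cite{JS,RL}.

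We settle the problem for every sequence $\{\mu_n\}$, with no regularity assumption. The formula contains several assertions of different strength, and each has its own threshold. We arrange the eigenvalues by nonincreasing modulus, and we require each assertion for all kernels \eqref{EQkernel} with the given coefficients, in all quaternionic locally convex spaces. Our main result, Theorem~\ref{THMmain}, then gives the following.
\begin{enumerate}[(a)]
\item Formulae \eqref{EQtrace}--\eqref{EQdet} hold with absolute convergence if and only if
\[
\sum_{n=1}^\infty n^{1/2}\mu_n<\infty.
\]
\item Formulae \eqref{EQtrace}--\eqref{EQdet} hold if and only if
\[
\lim_{n\to\infty}n^{3/2}\mu_n=0.
\]
\item The trace is determined by the eigenvalues if and only if
\[
\liminf_{t\to\infty}\ t^{-2/3}\sum_{n=1}^\infty\log(1+t\mu_n)=0.
\]
In this case \eqref{EQtrace}--\eqref{EQdet} hold whenever the eigenvalues are summable. Moreover, \eqref{EQtrace} and \eqref{EQdet} always hold after grouping the eigenvalues in annuli that depend only on $\{\mu_n\}$.
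\item The trace is determined by the operator if and only if
\[
\liminf_{n\to\infty}\ n^{1/2}\sum_{k>n}\mu_k=0.
\]
\end{enumerate}
Each condition is strictly weaker than the preceding one, and the third is satisfied by some sequences that lie in no $\ell^q$ with $q<1$. Part (a) is the quaternionic form of the known $\ell^{2/3,1}$ result, and in Banach spaces the sufficiency in (d) can also be obtained by the projection argument of \cite[\S I]{Re14}. To our knowledge, parts (b) and (c) and the necessity in (d) are new even for complex Banach spaces.

The positive results follow Grothendieck's use of Hadamard's inequality, as in \cite{CCDKS}. However, we estimate the determinant on individual circles and apply a local form of the argument behind Lindel\"of's theorem. The necessity in (c) rests on a rank-one perturbation of a weighted shift, a device familiar in Hilbert spaces (see, e.g., \cite{Tc}), whose columns we make small by means of Rudin-Shapiro signs. For the necessity in (d) we keep the telescoping scheme of Enflo and Davie (see \cite{CS} for a recent variant with random frames), and we replace the random choices by mutually unbiased bases.

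The paper is organized as follows. Section~\ref{SECprelim} collects definitions and the facts we need about entire functions and sequences. In Section~\ref{SECdet} we attach an infinite companion matrix to a kernel and estimate its determinant. Section~\ref{SECexamples} contains the three constructions that show optimality. The main theorem and its consequences are in Section~\ref{SECmain}, and two lemmas on sequences are proved in the appendix.

Throughout, we fix a parameter $\alpha$ and define $s$ and $p$ by
\[
0<\alpha\leq\frac12,\qquad s=\frac1{1+\alpha},\qquad \frac1p=\frac12-\alpha.
\]
The results above correspond to $\alpha=1/2$, $s=2/3$, $p=\infty$. The other values of $\alpha$ cover subspaces of $L^p$ with the same proofs. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{SECprelim}

\subsection{Quaternionic locally convex spaces and Fredholm kernels}
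We use the setting of \cite[\S 6]{CCDKS}. The imaginary units of $\hh$ are $i$, $j$, $ij$, and $\cc=\rr+i\rr$. Let $E$ be a Hausdorff locally convex right $\hh$-vector space, and let $E'$ be its strong dual, which is a left $\hh$-vector space. The completed inductive tensor product $E\overline\otimes E'$ is a real locally convex space. Its continuous linear forms correspond to the separately continuous $\rr$-bilinear forms $\Phi:E\times E'\to\rr$ that are balanced, i.e., $\Phi(xq,x')=\Phi(x,qx')$ for $q\in\hh$.

\begin{definition}
A \emph{coefficient sequence} is a positive, nonincreasing, summable sequence $\mu=\{\mu_k\}_{k\geq1}$. We denote by $\FF_\mu(E)$ the set of all $u\in E\overline\otimes E'$ of the form \eqref{EQkernel}, where $\{x_k\}$ and $\{x_k'\}$ lie in bounded absolutely convex sets $B\subset E$ and $B'\subset E'$ whose associated normed spaces $E_B$ and $E'_{B'}$ are complete.
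\end{definition}

Every Fredholm kernel belongs to some $\FF_\mu(E)$, and $\FF_\omega(E)\subset\FF_\mu(E)$ if $\omega_k\leq C\mu_k$. In a Banach space the requirement is just that both sequences be bounded. In general, the quaternions $g_{kl}=\langle x_k',x_l\rangle$ are bounded, and the series $\sum x_kq_k$ and $\sum q_kx_k'$ converge in $E$ and $E'$ for every summable sequence $\{q_k\}\subset\hh$.

The operator induced by $u$ is $\Gamma(u)x=\sum_k\mu_kx_k\langle x_k',x\rangle$. The trace $T_{\hh,1}$ is the linear form corresponding to $\Phi(x,x')=2\Re\langle x',x\rangle$. On the composition powers of $u$ it is given by
\begin{equation}\label{EQpowers}
T_{\hh,1}(u^m)=2\sum_{k_1,\dots,k_m}\mu_{k_1}\cdots\mu_{k_m}\Re\big(g_{k_1k_2}g_{k_2k_3}\cdots g_{k_mk_1}\big).
\end{equation}
The higher traces are defined in \cite{CCDKS} by the Plemelj formulae, which amount to the identity of formal power series
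\begin{equation}\label{EQplemelj}
\deth(I+zu)=\sum_{n=0}^\infty T_{\hh,n}(u)z^n=\exp\bigg(\sum_{m=1}^\infty\frac{(-1)^{m+1}}mT_{\hh,1}(u^m)z^m\bigg).
\end{equation}

By restriction of scalars, $T=\Gamma(u)$ is a complex linear map. For $\lambda\in\cc\setminus\{0\}$, let $N_\lambda(T)=\bigcup_m\ker(T-\lambda)^m$, where $(T-\lambda)x=Tx-x\lambda$. The map $x\mapsto xj$ takes $N_\lambda(T)$ onto $N_{\overline\lambda}(T)$. A \emph{standard eigenvalue} is an eigenvalue $\lambda\in\cc$ with $\Im\lambda\geq0$. Its multiplicity is $\dim_\cc N_\lambda(T)$ if $\lambda\notin\rr$, and $\dim_\hh N_\lambda(T)=\frac12\dim_\cc N_\lambda(T)$ if $\lambda\in\rr$. We write $\{\lambda_k\}$ for the nonzero standard eigenvalues, repeated according to multiplicity and \emph{arranged by nonincreasing modulus}; this is possible by Proposition~\ref{PROPcompanion}. Ties are broken arbitrarily, and a finite sequence is completed with zeros.

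\begin{definition}
We denote by $\EE_{1/2}$ the class of all quaternionic locally convex spaces. For $\alpha<1/2$, $\EE_\alpha$ is the class of quaternionic Banach spaces $E$ in which every real subspace of finite dimension $n$ carries a Euclidean norm $|\cdot|$ with $|x|\leq\|x\|\leq C_En^\alpha|x|$.
\end{definition}

We put $Y=\ell^p(\hh)$ if $\alpha<1/2$ and $Y=c_0(\hh)$ if $\alpha=1/2$, and we denote the norm of $Y$ by $\|\cdot\|_p$. By a theorem of Lewis \cite{Lewis}, an $n$-dimensional subspace of a real $L^q$ space, $1<q<\infty$, has Banach-Mazur distance at most $n^{|1/2-1/q|}$ from Euclidean space. Hence $\EE_\alpha$ contains the closed subspaces of quaternionic $L^q$ spaces with $|1/2-1/q|\leq\alpha$. In particular, it contains all closed subspaces of $Y$.

\subsection{Entire functions and determinants}
We write $M_f(r)=\max_{|z|\leq r}|f(z)|$. If $f$ is entire and $f(0)=1$, Jensen's formula shows that $f$ has at most $\log M_f(r)$ zeros in $|z|\leq r/e$. The next lemma is a standard step in the theory of canonical products, cf.\ \cite{Boas}.

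\begin{lemma}\label{LEMlocal}
Let $f$ be entire with $f(0)=1$. Let $z_1,\dots,z_N$ consist of all the zeros of $f$ in $|z|<r$ and some of those on $|z|=r$, counting multiplicities. Then, for $|z|<r$,
\[
f(z)=e^{h(z)}\prod_{k=1}^N\Big(1-\frac z{z_k}\Big),\qquad\text{where}\quad |h(z)|\leq\frac{2|z|}{r-|z|}\log M_f(2r).
\]
\end{lemma}
\begin{proof}
The quotient of $f$ by the product is entire. Each factor has modulus at least $1$ on $|z|=2r$, so the quotient is bounded by $M_f(2r)$ in $|z|\leq2r$. In $|z|<r$ it has no zeros, and hence equals $e^h$ with $h(0)=0$ and $\Re h\leq\log M_f(2r)$. The estimate is now the Borel-Carath\'eodory inequality.
\end{proof}

\begin{lemma}\label{LEMpoly}
Let $a\in\cc$, and let $P$ be a polynomial of degree at most $N$ with $P(0)=1$. If $|e^{az}P(z)|\leq e^N$ for $|z|\leq R$, then $|a|\leq6N/R$.
\end{lemma}
\begin{proof}
After a rotation, $a\geq0$. On the circle $|z-2R/3|=R/3$ we have $|P|\leq e^{N-aR/3}$. The maximum principle for $P(z)/(z-2R/3)^N$ outside this circle gives $1=|P(0)|\leq2^Ne^{N-aR/3}$. Thus $aR/3\leq2N$.
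\end{proof}

We also need the classical Fredholm theory in $\ell^1$. For a matrix $M$ and a finite set $S\subset\nn$, we denote by $M_S$ the corresponding principal submatrix.

\begin{theorem}[{\cite{GroTdF}, \cite[Chs.~II and V]{GGK}}]\label{THMfredholm}
The complex matrices $M=(m_{kl})$ with $\sum_k\sup_l|m_{kl}|<\infty$ form an algebra of compact operators on $\ell^1$. For such $M$, the series
\[
\det(I+zM)=\sum_{S\subset\nn\text{ finite}}z^{|S|}\det M_S
\]
converges absolutely for all $z$, and equals $\exp\big(\sum_{m\geq1}(-1)^{m+1}\tr(M^m)z^m/m\big)$ for small $z$. Its zeros are the points $-1/\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $M$ with their algebraic multiplicities. Moreover, $\det\big((I+M_1)(I+M_2)\big)=\det(I+M_1)\det(I+M_2)$.
\end{theorem}

\subsection{Coefficient sequences}
Given a coefficient sequence $\mu$, we put
\[
\tau_n=\sum_{k>n}\mu_k,\qquad L(t)=\sum_{k=1}^\infty\log(1+t\mu_k).
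\]
The function $L$ is a concave increasing homeomorphism of $[0,\infty)$. We consider the conditions
\begin{align}
&\sum_{n=1}^\infty n^\alpha\mu_n<\infty,\tag{A}\label{A}\\
&\lim_{n\to\infty}n^{1+\alpha}\mu_n=0,\tag{B}\label{B}\\
&\liminf_{t\to\infty}t^{-s}L(t)=0,\tag{C}\label{C}\\
&\liminf_{n\to\infty}n^\alpha\tau_n=0.\tag{D}\label{D}
\end{align}

\begin{lemma}\label{LEMconditions}
We have \eqref{A}$\,\Rightarrow\,$\eqref{B}$\,\Rightarrow\,$\eqref{C}$\,\Rightarrow\,$\eqref{D}. Furthermore, \eqref{B} implies $L(t)=o(t^s)$ as $t\to\infty$, and \eqref{A} implies $\sum_nn^\alpha/L^{-1}(n)<\infty$.
\end{lemma}

A coefficient sequence $\omega$ is called a \emph{regrouping} of $\mu$ if $\omega_n=\sum_{k\in J_n}\mu_k$ for some pairwise disjoint finite sets $J_n\subset\nn$. In this case
\begin{equation}\label{EQregroup}
\FF_\omega(X)\subset\FF_\mu(X)\qquad\text{for every Banach space }X.
\end{equation}
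Indeed, $\sum\omega_ny_n\otimes y_n'$ takes the form \eqref{EQkernel} if we set $(x_k,x_k')=(y_n,y_n')$ for $k\in J_n$, and $(x_k,x_k')=(0,0)$ for the remaining $k$. The following lemma is what allows us to treat irregular sequences.

\begin{lemma}\label{LEMregroup}
Let $\mu$ be a coefficient sequence.
\begin{enumerate}[\rm(i)]
\item If \eqref{D} fails, then $\mu$ has a regrouping with $\omega_n\geq cn^{-1-\alpha}$ for all $n$.
\item If \eqref{C} fails, then $\mu$ has a regrouping with $\omega_1\cdots\omega_n\geq(cn^{-1-\alpha})^n$ for all $n$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the appendix.

\section{Infinite companion matrices and Fredholm determinants}\label{SECdet}

In this section $E\in\EE_\alpha$, the kernel $u\in\FF_\mu(E)$ is given by \eqref{EQkernel}, and $T=\Gamma(u)$.

\subsection{The companion matrix of a Fredholm kernel}
We define vectors $y_k$, complex linear functionals $y_k':E\to\cc$, and numbers $\nu_k$ by
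\[
y_{2k-1}=x_k,\qquad y_{2k}=x_kj,\qquad\langle x_k',x\rangle=y_{2k-1}'(x)+jy_{2k}'(x),\qquad\nu_{2k-1}=\nu_{2k}=\mu_k.
\]
Then $Tx=\sum_k\nu_ky_k\,y_k'(x)$. Let $\gamma=(y_k'(y_l))_{k,l}$. We call $\chi_u=(\nu_k\gamma_{kl})_{k,l}$ the \emph{companion matrix} of the representation \eqref{EQkernel}.

The matrix $\gamma$ consists of the $2\times2$ blocks $\rho(g_{kl})$, where
\[
\rho(a+jb)=\begin{pmatrix}a&-\overline b\\ b&\overline a\end{pmatrix},\qquad a,b\in\cc,
\]
represents left multiplication by $a+jb$ on $\hh=\cc\oplus j\cc$. In particular, $\gamma$ has bounded entries, and Theorem~\ref{THMfredholm} applies to $\chi_u$.

\begin{proposition}\label{PROPcompanion}
We have $\deth(I+zu)=\det(I+z\chi_u)$. The zeros of this entire function, counting multiplicities, are the points $-1/\lambda$ and $-1/\overline\lambda$, where $\lambda$ runs over the nonzero standard eigenvalues of $T$. Furthermore, there is $K>0$ such that
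\begin{equation}\label{EQminors}
|\det\gamma_S|\leq(Kn^\alpha)^n\qquad\text{whenever }|S|=n\geq1.
\end{equation}
\end{proposition}
\begin{proof}
Since $\rho$ is multiplicative and $\tr\rho(q)=2\Re(q)$, formula \eqref{EQpowers} reads $T_{\hh,1}(u^m)=\tr(\chi_u^m)$. The two determinants therefore agree, by \eqref{EQplemelj} and Theorem~\ref{THMfredholm}.

Define complex linear maps $V:E\to\ell^1$ and $W:\ell^1\to E$ by $Vx=\{\nu_ky_k'(x)\}$ and $W\xi=\sum y_k\xi_k$. Then $T=WV$ and $\chi_u=VW$. For $\lambda\neq0$, $V$ maps $N_\lambda(T)$ into $N_\lambda(\chi_u)$, and $W$ maps $N_\lambda(\chi_u)$ into $N_\lambda(T)$. Both compositions are bijective on these spaces, so their dimensions agree. This proves the statement about the zeros.

If $\alpha=1/2$, \eqref{EQminors} is Hadamard's inequality with $K\geq\sup|g_{kl}|$. Let $\alpha<1/2$. We may assume that the $y_l$, $l\in S$, are linearly independent over $\cc$, since otherwise $\det\gamma_S=0$. Their complex span has a Euclidean norm with $|x|\leq\|x\|\leq C_E(2n)^\alpha|x|$. Replacing $|x|^2$ by $(|x|^2+|xi|^2)/2$, we may take this norm to be Hermitian. Choosing an orthonormal basis, we can write $\gamma_S$ as the product of two $n\times n$ matrices. The first has rows of length at most $C_E(2n)^\alpha\sup\|x_k'\|$, and the second has columns of length at most $\sup\|x_k\|$. Hadamard's inequality for each factor gives \eqref{EQminors}.
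\end{proof}

\subsection{Growth of the determinant and partial products}

\begin{proposition}\label{PROPgrowth}
There is $\kappa=\kappa(u)>0$ such that, for every $t>0$,
\begin{equation}\label{EQgrowth}
|\deth(I+zu)|\leq2e^{2L(t)}\qquad\text{if }|z|\leq\kappa\,tL(t)^{-\alpha}.
\end{equation}
Consequently,
\begin{equation}\label{EQeigen}
|\lambda_{n+1}|\leq\frac{e\,n^\alpha}{\kappa L^{-1}(n)},\qquad n\geq1.
\end{equation}
\end{proposition}
\begin{proof}
The sum $\sum_{|S|=n}\prod_{k\in S}\nu_k$ is the coefficient of $y^n$ in $\prod_k(1+y\nu_k)=e^{2L(y)}$. Hence, by \eqref{EQminors},
\[
|T_{\hh,n}(u)|\leq(Kn^\alpha)^ny^{-n}e^{2L(y)}\qquad\text{for all }y>0.
\]
We choose $y=t\max\{1,n/L(t)\}$. Then $y\geq t(n/L(t))^\alpha$, and by concavity $L(y)\leq\max\{L(t),n\}\leq L(t)+n$. Thus
\[
|T_{\hh,n}(u)|\leq e^{2L(t)}\big(e^2KL(t)^\alpha/t\big)^n,
\]
and \eqref{EQgrowth} follows with $\kappa=1/(2e^2K)$.

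Now take $t=L^{-1}(n)$. By Jensen's formula, the determinant has at most $2n+\log2$ zeros in $|z|\leq\kappa tn^{-\alpha}/e$. Each nonzero $\lambda_k$ accounts for two zeros of modulus $1/|\lambda_k|$, which gives \eqref{EQeigen}.
\end{proof}

We introduce the notation
\[
P_n(z)=\prod_{k=1}^n\big(1+2\Re(\lambda_k)z+|\lambda_k|^2z^2\big),\qquad r(t)=\big(tL(t)^{1-\alpha}\big)^{1/2}.
\]
Note that $r$ is an increasing homeomorphism of $[0,\infty)$ that depends only on $\mu$ and $\alpha$.

\begin{proposition}\label{PROPproducts}
Let $t_m\to\infty$ with $L(t_m)=o(t_m^s)$. Let $n_m\geq0$ be integers such that $|\lambda_k|\geq1/r(t_m)$ for $k\leq n_m$ and $|\lambda_k|\leq1/r(t_m)$ for $k>n_m$. Then $P_{n_m}(z)\to\deth(I+zu)$ uniformly on compact subsets of $\cc$.
\end{proposition}
\begin{proof}
Write $f(z)=\deth(I+zu)$, $R_m=r(t_m)$, and $\varepsilon_m=(L(t_m)^{1+\alpha}/t_m)^{1/2}$. Then $R_m\to\infty$, $\varepsilon_m\to0$, and
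\[
R_m=\varepsilon_mt_mL(t_m)^{-\alpha},\qquad L(t_m)=\varepsilon_mR_m.
\]
As soon as $2\varepsilon_m\leq\kappa$, \eqref{EQgrowth} yields $\log M_f(2R_m)\leq2\varepsilon_mR_m+1$. Since $P_n(z)=\prod_{k\leq n}(1+\lambda_kz)(1+\overline{\lambda_k}z)$, Proposition~\ref{PROPcompanion} and Lemma~\ref{LEMlocal} give $P_{n_m}=fe^{-h_m}$, where
\[
|h_m(z)|\leq4|z|\big(2\varepsilon_m+R_m^{-1}\big)\qquad\text{for }|z|\leq R_m/2.
\]
Hence $h_m\to0$ uniformly on compact sets.
\end{proof}

\subsection{Kernels that induce the zero operator}
We first prove an estimate for matrices of square zero.

\begin{lemma}\label{LEMsquare}
Let $\gamma$ be any complex matrix with bounded entries satisfying \eqref{EQminors}, and let $M=(\nu_k\gamma_{kl})$. If $M^2=0$, then $|\tr M|\leq48eKn^\alpha\tau_n$ for every $n\geq1$.
\end{lemma}
\begin{proof}
Put $a=\tr M$. By Theorem~\ref{THMfredholm}, $\det(I+zM)=e^{az}$. Write $M=F+G$, where $F$ retains the first $2n$ rows of $M$ and $G$ the others. Then $FM=0$, so $I+zG=(I-zF)(I+zM)$. It follows that
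\[
\det(I+zG)=e^{az}P(z),
\]
where $P(z)=\det(I-zF)$ is a polynomial of degree at most $2n$ with $P(0)=1$.

By \eqref{EQminors}, the coefficient of $z^m$ in $\det(I+zG)$ has modulus at most
\[
(Km^\alpha)^m\frac{(2\tau_n)^m}{m!}\leq\big(2eK\tau_nm^{\alpha-1}\big)^m.
\]
Let $R=n^{1-\alpha}/(4eK\tau_n)$. Since $(n/m)^m\leq e^n$, for $|z|\leq R$ we obtain
\[
|\det(I+zG)|\leq1+\sum_{m=1}^\infty2^{-m}(n/m)^{(1-\alpha)m}\leq2e^n\leq e^{2n}.
\]
Lemma~\ref{LEMpoly} with $N=2n$ gives $|a|\leq12n/R$, as claimed.
\end{proof}

\begin{proposition}\label{PROPinjective}
If \eqref{D} holds, then $\Gamma$ is injective on $\FF_\mu(E)$.
\end{proposition}
\begin{proof}
The difference of two elements of $\FF_\mu(E)$ lies in $\FF_\nu(E)$, and $\nu$ also satisfies \eqref{D}. It is therefore enough to show that, under \eqref{D}, $\Gamma(u)=0$ implies $u=0$.

Let $\Phi$ be a separately continuous balanced form. As in \cite[\S 2.3]{CCDKS}, we associate with it the form $\Psi:E'\times E\to\hh$ determined by
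\[
\Re\big(\Psi(x',x)q\big)=\Phi(xq,x'),\qquad q\in\hh.
\]
This form is separately continuous, left-linear in $x'$, and right-linear in $x$. Put $\widetilde x_k'=\Psi(x_k',\cdot)\in E'$ and $\widetilde g_{kl}=\langle\widetilde x_k',x_l\rangle$. By the uniform boundedness principle on $E'_{B'}\times E_B$, the $\widetilde g_{kl}$ are bounded. Likewise, $\{\widetilde x_k'\}$ is bounded if $E$ is a Banach space. Nothing else was used in the proof of \eqref{EQminors}, so that estimate holds for the matrix with blocks $\rho(\widetilde g_{kl})$.

The functional $\sum_l\mu_l\widetilde g_{kl}x_l'\in E'$ sends $x$ to $\langle\widetilde x_k',\Gamma(u)x\rangle=0$. Applying $\Psi(\cdot,x_m)$ to it, we get $\sum_l\mu_l\widetilde g_{kl}\widetilde g_{lm}=0$. Hence the matrix $M$ with blocks $\mu_k\rho(\widetilde g_{kl})$ has square zero. By Lemma~\ref{LEMsquare} and \eqref{D},
\[
2\sum_{k=1}^\infty\mu_k\Phi(x_k,x_k')=\tr M=0.
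\]
Thus every continuous linear form on $E\overline\otimes E'$ vanishes at $u$, and so $u=0$.
\end{proof}

\section{Fredholm kernels in quaternionic sequence spaces}\label{SECexamples}

Let $e_k$ and $e_k'$ be the unit vectors and coordinate functionals of $Y$. A real matrix $A=(a_{kl})$ whose columns lie in $Y$ and satisfy $\|Ae_k\|_p\leq C\mu_k$ defines a kernel
\[
u_A=\sum_{k=1}^\infty\mu_k\,(\mu_k^{-1}Ae_k)\otimes e_k'\in\FF_\mu(Y),\qquad\Gamma(u_A)=A.
\]
Its companion matrix is the direct sum of two copies of $(\mu_ka_{kl}/\mu_l)$, which has the same principal minors as $A$. Therefore, if $A_N$ is the upper left $N\times N$ corner of $A$,
\begin{equation}\label{EQsections}
\deth(I+zu_A)=\lim_{N\to\infty}\det(I+zA_N)^2.
\end{equation}
In the next two subsections, $m$ runs over the powers of $2$, and $\Delta_m=\{m,\dots,2m-1\}$.

\subsection{Divergent eigenvalue series}
The first construction uses Hadamard blocks in the customary way.

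\begin{proposition}\label{PROPhadamard}
If \eqref{A} fails, there is $u\in\FF_\mu(Y)$ with $\sum_k|\Re(\lambda_k)|=\infty$. If \eqref{B} fails, there is $u\in\FF_\mu(Y)$ for which $\sum_k\Re(\lambda_k)$ diverges.
\end{proposition}
\begin{proof}
For $m\geq4$, let $W_m$ be the $m\times m$ tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. It is symmetric, has entries $\pm1$ and trace zero, and satisfies $W_m^2=mI$. Given a set $\mathcal M$ of such $m$, let $A$ have the diagonal block $m^{-1/p}\mu_{2m}(I+W_m)$ on $\Delta_m$ for each $m\in\mathcal M$, and zeros elsewhere. Then $\|Ae_k\|_p\leq2\mu_k$. The block on $\Delta_m$ contributes the standard eigenvalues
\[
m^\alpha\mu_{2m}\big(m^{-1/2}\pm1\big),
\]
each with multiplicity $m/2$. The positive ones add up to at least $m^{1+\alpha}\mu_{2m}/2$.

For $2m\leq n<4m$ we have $n^\alpha\mu_n\leq(4m)^\alpha\mu_{2m}$. So if \eqref{A} fails, then $\sum_mm^{1+\alpha}\mu_{2m}=\infty$, and we let $\mathcal M$ contain every $m\geq4$.

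If \eqref{B} fails, then $m^{1+\alpha}\mu_{2m}\geq c$ for infinitely many $m$. Since $m^\alpha\mu_{2m}\to0$, we can choose an infinite set $\mathcal M$ of these $m$ so sparse that the eigenvalues of each block are smaller in modulus than all those of the earlier blocks. Within a block, the positive eigenvalue has the strictly larger modulus. Its $m/2$ copies are therefore consecutive terms of $\{\lambda_k\}$ with sum at least $c/2$, and the series diverges.
\end{proof}

\subsection{A kernel with nonzero trace and no nonzero eigenvalues}

\begin{proposition}\label{PROPshift}
Let $\omega$ be a coefficient sequence with $\omega_1\cdots\omega_n\geq(cn^{-1-\alpha})^n$ for all $n$. Then there are $u\in\FF_\omega(Y)$ and $a>0$ such that $\deth(I+zu)=e^{2az}$.
\end{proposition}
\begin{proof}
We begin with two consequences of the hypothesis. First, $(\omega_1\omega_n)^n\geq\omega_1\cdots\omega_{2n}$, so
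\begin{equation}\label{EQpolylower}
\omega_n\geq cn^{-2-2\alpha}.
\end{equation}
Second, put $w_k=m^\alpha\omega_{2m}$ for $k\in\Delta_m$. Then $w_k\geq(k/2)^\alpha\omega_{2k}$ and $(\omega_2\omega_4\cdots\omega_{2n})^2\geq\omega_2\omega_3\cdots\omega_{2n+1}$. Using $n!\geq(n/e)^n$, we deduce that $w_1\cdots w_n\geq(c/n)^n$, and hence that there is $a>0$ with
\begin{equation}\label{EQweights}
w_1\cdots w_n\geq\frac{(2a)^n}{n!},\qquad n\geq0.
\end{equation}

Let $\cas\theta=\cos\theta+\sin\theta$. For each $m$, the vectors
\[
f_{m+q}=m^{-1/2}\sum_{l=0}^{m-1}\cas\Big(\frac{2\pi ql}m\Big)e_{m+l},\qquad0\leq q<m,
\]
form an orthonormal basis of $\rr^{\Delta_m}$, because $\cas\theta\cas\theta'=\cos(\theta-\theta')+\sin(\theta+\theta')$. By the Rudin-Shapiro construction \cite{Rudin}, there are signs $\sigma_k=\pm1$ such that, for each $m$,
\begin{equation}\label{EQrudin}
\bigg|\sum_{q=0}^{m-1}\sigma_{m+q}z^q\bigg|\leq\sqrt{2m},\qquad|z|=1.
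\end{equation}
Put $v_k=\sigma_kw_k$, and define $A$ on the finitely supported real sequences by
\[
Af_k=v_kf_{k+1}+d_kf_1,\qquad d_k=\frac{(-1)^{k-1}a^k}{k!\,v_1\cdots v_{k-1}}.
\]
By \eqref{EQweights}, $|d_k|\leq2a\,2^{-k}$.

We now estimate the columns of $A$. For $k=m+l\in\Delta_m$ we have $e_k=\sum_qf_{m+q}(k)f_{m+q}$, and so
\[
Ae_k=w_m\sum_{q=0}^{m-2}\sigma_{m+q}f_{m+q}(k)f_{m+q+1}+v_{2m-1}f_{2m-1}(k)f_{2m}+\bigg(\sum_{q=0}^{m-1}d_{m+q}f_{m+q}(k)\bigg)e_1.
\]
The first term is supported in $\Delta_m$, and its coordinate of index $m+l'$ is
\[
\frac{w_m}m\sum_{q=0}^{m-2}\sigma_{m+q}\cas\Big(\frac{2\pi ql}m\Big)\cas\Big(\frac{2\pi(q+1)l'}m\Big).
\]
As a function of $q$, the product of the last two factors is a combination of four exponentials $z^q$, $|z|=1$, with coefficients of modulus $1/2$. By \eqref{EQrudin}, this coordinate has modulus at most $2w_m(\sqrt{2m}+1)/m\leq6w_mm^{-1/2}$. The second term is supported in $\Delta_{2m}$, with coordinates of modulus at most $w_m/m$. The third has norm at most $4a\,2^{-m}$. Using \eqref{EQpolylower}, we conclude that
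\[
\|Ae_k\|_p\leq6w_mm^{-1/2}(3m)^{1/p}+4a\,2^{-m}\leq C\omega_{2m}\leq C\omega_k.
\]
Thus $u_A\in\FF_\omega(Y)$.

Finally, let $N=2m-1$. In the basis $f_1,\dots,f_N$, the matrix of $A_N$ has first row $(d_1,\dots,d_N)$, subdiagonal $(v_1,\dots,v_{N-1})$, and zeros elsewhere. Only its leading principal minors can be nonzero, so
\[
\det(I+zA_N)=1+\sum_{n=1}^N(-1)^{n-1}d_nv_1\cdots v_{n-1}z^n=\sum_{n=0}^N\frac{(az)^n}{n!}.
\]
The result follows from \eqref{EQsections}.
\end{proof}

\subsection{A kernel with nonzero trace and zero operator}
We need a supply of mutually unbiased bases. We obtain them in the standard way from quadratic forms in characteristic two, cf.\ \cite{CCKS}. Let $H_k=(\rr^2)^{\otimes k}$, $k\geq0$, with its natural inner product $(\cdot|\cdot)$, so that $H_0=\rr$ and $H_{k+1}=H_k\otimes\rr^2$.

\begin{lemma}\label{LEMbases}
Each $H_k$ has orthonormal bases $\mathcal B_0^k,\dots,\mathcal B_5^k$ with the following property. If $\beta\neq\beta'$, $b\in\mathcal B_\beta^k$, $b'\in\mathcal B_{\beta'}^k$, $b''\in\mathcal B_{\beta'}^{k+1}$, and $w\in\rr^2$ is a unit vector, then
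\[
|(b|b')|\leq6\cdot2^{-k/2},\qquad|(b\otimes w|b'')|\leq6\cdot2^{-k/2}.
\]
\end{lemma}
\begin{proof}
Let $\zeta:\mathbb F_8\to\{\pm1\}$ be a nontrivial additive character of the field with eight elements, and identify $H_6=\rr^{64}$ with the real functions on $\mathbb F_8^2$. For fixed $a\in\mathbb F_8$, the functions
\[
(x,y)\mapsto\tfrac18\zeta(axy+a_1x+a_2y),\qquad a_1,a_2\in\mathbb F_8,
\]
form an orthonormal basis. Two such functions with different $a$ have inner product $\pm1/8$, since the sum over $y$ vanishes for all but one value of $x$. We fix six of these bases, $\mathcal B_0,\dots,\mathcal B_5$.

Let $d=\lfloor k/6\rfloor$, so that $H_k=H_6^{\otimes d}\otimes H_{k-6d}$. Let $\mathcal B_\beta^k$ consist of the tensor products of $d$ vectors of $\mathcal B_\beta$ and one standard basis vector of $H_{k-6d}$. In each of the two inner products, the first $d$ factors contribute $\pm8^{-d}$, and what remains is an inner product of unit vectors. Since $8^{-d}\leq6\cdot2^{-k/2}$, the lemma follows.
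\end{proof}

\begin{theorem}\label{THMendpoint}
Let $\omega_n=n^{-1-\alpha}$. There are a closed subspace $X\subset Y$ and a kernel $u\in\FF_\omega(X)$ such that $\Gamma(u)=0$ and $T_{\hh,1}(u)=2$.
\end{theorem}
\begin{proof}
Let $I_k=\{0,1,2\}$ for even $k$, and $I_k=\{3,4,5\}$ for odd $k$. The unit vectors $w_\beta=(\cos\frac{2\pi\beta}3,\sin\frac{2\pi\beta}3)$ satisfy
\begin{equation}\label{EQtriangle}
\sum_{\beta\in I_k}w_\beta=0,\qquad\sum_{\beta\in I_k}w_\beta(w_\beta|w)=\frac32w,\qquad w\in\rr^2.
\end{equation}
Let $\Theta_k$ be the set of the $3\cdot2^k$ triples $\theta=(k,\beta,b)$ with $\beta\in I_k$ and $b\in\mathcal B_\beta^k$. In the algebraic orthogonal sum $H=\bigoplus_{k\geq0}H_k$, define
\[
\varphi_\theta=b+b\otimes w_\beta,\qquad\psi_\theta=b-b\otimes w_\beta.
\]
Both vectors lie in $H_k\oplus H_{k+1}$.

Let $\theta=(k,\beta,b)$ and $\theta'=(k',\beta',b')$. Then
\[
(\varphi_{\theta'}|\psi_\theta)=\begin{cases}
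(b'|b)\big(1-(w_{\beta'}|w_\beta)\big),&k'=k,\\
-(b'|b\otimes w_\beta),&k'=k+1,\\
(b'\otimes w_{\beta'}|b),&k'=k-1,\\
0,&|k'-k|\geq2.
\end{cases}
\]
The first expression vanishes if $\beta'=\beta$, while in the second and third cases necessarily $\beta'\neq\beta$. By Lemma~\ref{LEMbases},
\begin{equation}\label{EQflat}
(\varphi_\theta|\psi_\theta)=0,\qquad|(\varphi_{\theta'}|\psi_\theta)|\leq C2^{-k/2}\quad\text{for all }\theta'.
\end{equation}

Next, let $h=\sum h_k\in H$ with $h_k\in H_k$, and let $Q_\beta:H_k\to H_{k+1}$ be the map $x\mapsto x\otimes w_\beta$. Summing first over $b$ and then using \eqref{EQtriangle}, we get
\begin{equation}\label{EQtelescope}
\sum_{\theta\in\Theta_k}\psi_\theta(\varphi_\theta|h)=\sum_{\beta\in I_k}\big(h_k+Q_\beta^*h_{k+1}-Q_\beta h_k-Q_\beta Q_\beta^*h_{k+1}\big)=3h_k-\frac32h_{k+1}.
\end{equation}
Also, $\frac13\sum_{\theta\in\Theta_0}\varphi_\theta$ is the unit vector $\mathbf 1\in H_0$.

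We index the coordinates of $Y$ by $\Theta=\bigcup_k\Theta_k$. For $h\in H$, let $Jh=\{(\varphi_\theta|h)\}_{\theta\in\Theta}$, which is a finitely supported real sequence. Let $X$ be the closed right $\hh$-linear span of $J(H)$ in $Y$. Restricting the coordinate functionals $e_\theta'$ to $X$, we define
\[
u=\frac13\sum_{\theta\in\Theta_0}J\mathbf 1\otimes e_\theta'-\frac13\sum_{k=0}^\infty2^{-k}\sum_{\theta\in\Theta_k}J\psi_\theta\otimes e_\theta'.
\]
For $\theta\in\Theta_k$, the vector $J\psi_\theta$ has at most $11\cdot2^k$ nonzero coordinates, so \eqref{EQflat} gives $\|J\psi_\theta\|_p\leq C2^{k/p-k/2}=C2^{-k\alpha}$. The corresponding term of $u$ thus has norm at most $C2^{-k(1+\alpha)}$, and it occupies a position $n\leq6\cdot2^k$ in the series. Hence $u\in\FF_\omega(X)$.

By \eqref{EQtelescope}, for every $h\in H$,
\[
\Gamma(u)Jh=Jh_0-J\sum_{k=0}^\infty\big(2^{-k}h_k-2^{-k-1}h_{k+1}\big)=0.
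\]
Since $\Gamma(u)$ is bounded and right-linear, it vanishes on $X$. On the other hand, by \eqref{EQflat} the second sum in $u$ contributes nothing to the trace, and so $T_{\hh,1}(u)=\frac23\sum_{\theta\in\Theta_0}(\varphi_\theta|\mathbf 1)=2$.
\end{proof}

\section{The quaternionic Grothendieck-Lidskii formula under optimal conditions}\label{SECmain}

We can now prove the main result. Recall that for $\alpha=1/2$ the class $\EE_\alpha$ consists of all quaternionic locally convex spaces, and $Y=c_0(\hh)$.

\begin{theorem}\label{THMmain}
Let $0<\alpha\leq1/2$, and let $\mu$ be a coefficient sequence. The positive assertions below hold for every $E\in\EE_\alpha$ and every $u\in\FF_\mu(E)$.
\begin{enumerate}[\rm(a)]
\item If \eqref{A} holds, then $\sum_k|\lambda_k|<\infty$, and \eqref{EQtrace}--\eqref{EQdet} hold with absolute convergence. If \eqref{A} fails, then $\sum_k|\Re(\lambda_k)|=\infty$ for some $u\in\FF_\mu(Y)$.
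\item If \eqref{B} holds, then \eqref{EQtrace}--\eqref{EQdet} hold, and the product converges uniformly on compact sets. If \eqref{B} fails, then the series in \eqref{EQtrace} diverges for some $u\in\FF_\mu(Y)$.
\item If \eqref{C} holds, there are radii $R_m\to\infty$, depending only on $\mu$ and $\alpha$, such that
\begin{align*}
T_{\hh,1}(u)&=\lim_{m\to\infty}2\sum_{|\lambda_k|>1/R_m}\Re(\lambda_k),\\
\deth(I+zu)&=\lim_{m\to\infty}\prod_{|\lambda_k|>1/R_m}\big(1+2\Re(\lambda_k)z+|\lambda_k|^2z^2\big),
\end{align*}
uniformly on compact sets. In particular, \eqref{EQtrace}--\eqref{EQdet} hold whenever $\sum_k|\lambda_k|<\infty$. If \eqref{C} fails, there is $u\in\FF_\mu(Y)$ with $T_{\hh,1}(u)\neq0$ such that $\Gamma(u)$ has no nonzero eigenvalues.
\item If \eqref{D} holds, then $\Gamma$ is injective on $\FF_\mu(E)$, so the traces and the determinant are well defined on $\Gamma(\FF_\mu(E))$. If \eqref{D} fails, there are a closed subspace $X\subset Y$ and $u\in\FF_\mu(X)$ with $\Gamma(u)=0$ and $T_{\hh,1}(u)\neq0$.
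\end{enumerate}
\end{theorem}
\begin{proof}
We start with (c). Under \eqref{C}, choose $t_m\to\infty$ with $L(t_m)=o(t_m^s)$. Let $R_m=r(t_m)$, and let $n_m$ be the number of $k$ with $|\lambda_k|>1/R_m$. Proposition~\ref{PROPproducts} gives the formula for the determinant. Uniform convergence on compact sets implies convergence of the Taylor coefficients, and
\begin{equation}\label{EQtaylor}
P_n(z)=1+2z\sum_{k\leq n}\Re(\lambda_k)+z^2\bigg(\sum_{k\leq n}|\lambda_k|^2+4\sum_{k<l\leq n}\Re(\lambda_k)\Re(\lambda_l)\bigg)+\cdots.
\end{equation}
This gives the assertions about the traces. If \eqref{C} fails, then Lemma~\ref{LEMregroup}(ii), Proposition~\ref{PROPshift}, and \eqref{EQregroup} provide $u\in\FF_\mu(Y)$ with determinant $e^{2az}$, $a>0$. Thus $T_{\hh,1}(u)=2a$, and $\Gamma(u)$ has no nonzero eigenvalues, by Proposition~\ref{PROPcompanion}.

Assume now \eqref{B}. By Lemma~\ref{LEMconditions}, $L(t)=o(t^s)$, and \eqref{C} holds. If only finitely many $\lambda_k$ are nonzero, the formulae follow from (c). Otherwise, we apply Proposition~\ref{PROPproducts} with $n_m=m$ and $t_m=r^{-1}(1/|\lambda_m|)$. This proves \eqref{EQdet}, and \eqref{EQtrace} follows from \eqref{EQtaylor}. Moreover, $L(t)=o(t^s)$ and \eqref{EQeigen} give $\lambda_n=o(1/n)$, so that $\sum|\lambda_k|^2<\infty$. The $n$-th partial sum of the iterated series in \eqref{EQtrace2} differs from $\sum_{k<l\leq n}\Re(\lambda_k)\Re(\lambda_l)$ by
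\[
\bigg(\sum_{k\leq n}\Re(\lambda_k)\bigg)\bigg(\sum_{l>n}\Re(\lambda_l)\bigg),
\]
which tends to zero. Hence \eqref{EQtrace2} also follows from \eqref{EQtaylor}.

Under \eqref{A}, the eigenvalues are absolutely summable by \eqref{EQeigen} and Lemma~\ref{LEMconditions}, and the formulae hold because \eqref{A} implies \eqref{B}. The negative assertions in (a) and (b) are Proposition~\ref{PROPhadamard}.

Finally, the positive assertion in (d) is Proposition~\ref{PROPinjective}. The negative one follows from Lemma~\ref{LEMregroup}(i), Theorem~\ref{THMendpoint}, and \eqref{EQregroup}.
\end{proof}

Recall that a coefficient sequence belongs to the Lorentz space $\ell^{q,w}$ if $\sum_n(n^{1/q}\mu_n)^w/n<\infty$, or, for $w=\infty$, if $n^{1/q}\mu_n$ is bounded.

\begin{corollary}
Let $0<q<1$ and $0<w\leq\infty$. For the Fredholm kernels with coefficients in $\ell^{q,w}$, the following are equivalent.
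\begin{enumerate}[\rm(i)]
\item Formulae \eqref{EQtrace}--\eqref{EQdet} hold in every quaternionic locally convex space.
\item The trace is determined by the operator in every quaternionic locally convex space.
\item Either $q<2/3$, or $q=2/3$ and $w<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (iii), every coefficient sequence in $\ell^{q,w}$ is $o(n^{-3/2})$, and so is the maximum of two such sequences. Hence (i) and (ii) follow from Theorem~\ref{THMmain}(b) and (d). If (iii) fails, then $\{n^{-3/2}\}\in\ell^{q,w}$, and Theorem~\ref{THMendpoint} contradicts both (i) and (ii).
\end{proof}

\begin{remark}
Theorem~\ref{THMmain} also holds for complex spaces, with the usual trace and determinant and with the products $\prod(1+\lambda_kz)$. In Section~\ref{SECdet} one uses the matrix $(\mu_kg_{kl})$ in place of $\chi_u$. Each eigenvalue then accounts for one zero instead of two, so \eqref{EQeigen} holds with $\lambda_{2n+1}$ on the left. The constructions in Section~\ref{SECexamples} involve only real vectors and matrices, so they apply over $\cc$ as well.
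\end{remark}

We end by showing that the four conditions are distinct.

\begin{example}
Let $\alpha=1/2$.

(1) The sequence $\mu_n=n^{-3/2}/\log(n+1)$ satisfies \eqref{B} but not \eqref{A}.

(2) There is a sequence that satisfies \eqref{C} and lies in no $\ell^q$ with $q<1$; in particular, it violates \eqref{B}. We build it from constant blocks, the $m$-th having length $d_m$ and sum $b_m$, with $d_1=b_1=1$. Once $m$ blocks are chosen, take $t_m\geq m$ so large that they contribute at most $t_m^{2/3}/m$ to $L(t_m)$. Put $b_{m+1}=\frac12\min\{b_m,1/t_m\}$, and choose $d_{m+1}\geq\max\{d_m,b_{m+1}^{-m}\}$. Then $L(t_m)\leq t_m^{2/3}/m+1$, which gives \eqref{C}. On the other hand, block $m+1$ contributes $d_{m+1}^{1-q}b_{m+1}^q\geq1$ to $\sum\mu_k^q$ as soon as $m(1-q)\geq1$.

(3) There is a sequence that satisfies \eqref{D} but not \eqref{C}. Let $n_1=3$ and $n_{m+1}=n_m^4$, and write $y_m=n_m\log n_m$. Put $\mu_k=a_1=1$ for $k\leq n_1$, and
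\[
\mu_k=a_{m+1}=n_{m+1}^{-1}y_m^{-1/2}\qquad\text{for }n_m<k\leq n_{m+1}.
\]
Then $\tau_{n_m}\leq Cy_m^{-1/2}$, so \eqref{D} holds. For $1/a_m\leq t\leq1/a_{m+1}$ we have
\[
L(t)\geq n_m\log(1+ta_m)+\tfrac14ty_m^{-1/2}.
\]
If $t\leq n_m^{3/2}$, the first term is at least $t^{2/3}\log2$. Otherwise, since $a_m\geq n_m^{-5/4}$, we have $ta_m\geq n_m^{1/4}$, and hence $4L(t)\geq y_m+ty_m^{-1/2}\geq t^{2/3}$. Thus \eqref{C} fails. For these coefficients the trace of an operator is well defined in every space, but it is not a function of the eigenvalues.
\end{example}

\section{Appendix: auxiliary results on coefficient sequences}

\begin{proof}[Proof of Lemma~\ref{LEMconditions}]
By monotonicity, $n^{1+\alpha}\mu_n\leq C\sum_{n/2\leq k\leq n}k^\alpha\mu_k$, so \eqref{A} implies \eqref{B}.

If $\mu_n\leq\varepsilon n^{-1-\alpha}$ for $n>N$, then
\[
L(t)\leq N\log(1+t\mu_1)+\int_0^\infty\log(1+\varepsilon ty^{-1-\alpha})\,dy=N\log(1+t\mu_1)+C(\varepsilon t)^s,
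\]
where $C$ depends only on $\alpha$. Thus \eqref{B} implies $L(t)=o(t^s)$, and hence \eqref{C}.

If \eqref{D} fails, then $\tau_n\geq cn^{-\alpha}$ for all $n\geq1$. For $t\geq1/\mu_1$, let $n$ be the number of $k$ with $t\mu_k\geq1$. Then
\[
L(t)\geq(n+t\tau_n)\log2\geq(n+ctn^{-\alpha})\log2\geq(ct)^s\log2,
\]
so \eqref{C} fails.

Finally, let $t=L^{-1}(n)$. Since $\log(1+y)\leq\min\{\sqrt y,y\}$, we have $n\leq\sqrt t\sum_{k\leq n}\sqrt{\mu_k}+t\tau_n$. One of the two terms is at least $n/2$. Together with the Cauchy-Schwarz inequality and $\sum_{k\leq n}k^{-3/4}\leq4n^{1/4}$, this gives
\[
\frac1{L^{-1}(n)}\leq\frac4{n^2}\bigg(\sum_{k\leq n}\sqrt{\mu_k}\bigg)^2+\frac{2\tau_n}n\leq16n^{-7/4}\sum_{k\leq n}k^{3/4}\mu_k+\frac2n\sum_{k>n}\mu_k.
\]
We multiply by $n^\alpha$, sum over $n$, and interchange the sums. Since $0<\alpha<3/4$, the result is at most $C\sum_kk^\alpha\mu_k$.
\end{proof}

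For Lemma~\ref{LEMregroup} we first need a selection procedure.

\begin{lemma}\label{LEMgreedy}
Let $\eta>0$, $\delta=\alpha\eta/8$, and $G=\{n\in\nn:\tau_{2n}\geq\eta n^{-\alpha}\}$. There are pairwise disjoint finite sets $J_n\subset\nn$ such that $\sum_{k\in J_n}\mu_k$ is at least $\mu_{2n}$ for every $n$, and at least $\delta n^{-1-\alpha}$ for every $n\in G$.
\end{lemma}
\begin{proof}
Let $G_0=\{n\in G:\mu_{2n}<\delta n^{-1-\alpha}\}$. For $n\notin G_0$ we take $J_n=\{2n\}$. We treat the elements $n\in G_0$ in increasing order. At step $n$ we put into $J_n$, one by one and in increasing order, the odd integers $k>2n$ not used before, until the sum of the $\mu_k$ first reaches $\delta n^{-1-\alpha}$. Each of these $\mu_k$ is smaller than $\delta n^{-1-\alpha}$, so the final sum is smaller than $2\delta n^{-1-\alpha}$. It remains to show that every step terminates.

Suppose that step $N$ is the first that does not. Then it takes all the available odd integers, and their total weight is at most $\delta N^{-1-\alpha}$. Let $m\leq N$ be the largest element of $G_0$ such that no odd integer greater than $2m$ was used before step $m$; the least element of $G_0$ has this property. Step $m$ starts at $2m+1$. By the maximality of $m$, each later step $n\leq N$ starts at the odd integer following the last one used. Hence the steps from $m$ to $N$ take all the odd integers greater than $2m$. By the monotonicity of $\mu$,
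\[
\frac{\tau_{2m}}2\leq\sum_{\substack{k>2m\\k\text{ odd}}}\mu_k\leq2\delta\sum_{n\geq m}n^{-1-\alpha}\leq2\delta\Big(1+\frac1\alpha\Big)m^{-\alpha}<\frac\eta2m^{-\alpha}.
\]
This contradicts $m\in G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMregroup}]
In both parts, $\omega$ is the nonincreasing rearrangement of the sums given by Lemma~\ref{LEMgreedy}, for a suitable $\eta$. If \eqref{D} fails, then $G=\nn$ for small $\eta$, and (i) follows.

If \eqref{C} fails, then $L(t)\geq c_0t^s$ for some $c_0>0$ and all $t\geq1$. We choose $\eta$ so that $c_0\eta^{-s}=7$, and we put $\Lambda(t)=\sum_k\log^+(t\omega_k)$. Let $n$ be large. We distinguish two cases.

If $\tau_{4n}\geq\eta n^{-\alpha}$, then $G$ contains every integer in $[n,2n]$. Hence $\omega_n\geq\delta(2n)^{-1-\alpha}$, and $\Lambda(t)\geq n$ for $t=e(2n)^{1+\alpha}/\delta$.

If $\tau_{4n}<\eta n^{-\alpha}$, we take $t=n^{1+\alpha}/\eta$, so that $t\tau_{4n}\leq n$. Note that
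\[
\sum_{k\geq2}\log^+(t\mu_k)\leq2\sum_{k\geq1}\log^+(t\mu_{2k})\leq2\Lambda(t).
\]
Using $\log(1+y)\leq\log2+\log^+y$ for the first $4n$ terms of $L(t)$, we get
\[
7n\leq L(t)\leq4n\log2+\log^+(t\mu_1)+2\Lambda(t)+t\tau_{4n}\leq5n+2\Lambda(t)
\]
for large $n$. Again $\Lambda(t)\geq n$.

In either case $\Lambda(Cn^{1+\alpha})\geq n$. Since $\Lambda$ is nondecreasing, there is $c_1>0$ such that $\Lambda(t)\geq c_1t^s$ for all large $t$. We now take $t=1/\omega_n$ with $n$ large, and use the inequality $e^y\geq(y/d)^d$ with $d=n/s$. This gives
\[
t^n\omega_1\cdots\omega_n=e^{\Lambda(t)}\geq\Big(\frac{sc_1t^s}n\Big)^{n/s}=t^n\Big(\frac{sc_1}n\Big)^{(1+\alpha)n}.
\]
Thus (ii) holds for large $n$, and hence for all $n$ after decreasing the constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{CS} G. Cai and L. Sun, \emph{Approximation properties of Banach space pairs and quotients of $\ell_p$}, arXiv:2611.40430.

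\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, \emph{$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. \textbf{75} (1997), 436--480.

\bibitem{CCDKS} P. Cerejeiras, F. Colombo, A. Debernardi Pinos, U. K\"ahler, and I. Sabadini, \emph{Nuclearity and Grothendieck-Lidskii formula for quaternionic operators}, Adv. Math. \textbf{442} (2024), 109558; arXiv:2306.14189.

\bibitem{Davie} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Enflo} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{GGK} I. Gohberg, S. Goldberg, and N. Krupnik, \emph{Traces and Determinants of Linear Operators}, Birkh\"auser, Basel, 2000.

\bibitem{GroPTT} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

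\bibitem{GroTdF} A. Grothendieck, \emph{La th\'eorie de Fredholm}, Bull. Soc. Math. France \textbf{84} (1956), 319--384.

\bibitem{HP} A. Hinrichs and A. Pietsch, \emph{$p$-nuclear operators in the sense of Grothendieck}, Math. Nachr. \textbf{283} (2010), 232--261.

\bibitem{JS} W. B. Johnson and A. Szankowski, \emph{The trace formula in Banach spaces}, Israel J. Math. \textbf{203} (2014), 389--404.

\bibitem{Lewis} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. \textbf{63} (1978), 207--212.

\bibitem{Re14} O. I. Reinov, \emph{Some thoughts on approximation properties}, arXiv:1403.4746.

\bibitem{Re23} O. I. Reinov, \emph{Trace, determinant and eigenvalues of nuclear operators} (in Russian), arXiv:2308.11765.

\bibitem{RL} O. I. Reinov and Q. Latif, \emph{Grothendieck-Lidskii theorem for subspaces and factor spaces of $L_p$-spaces}, arXiv:1105.2914.

\bibitem{Rudin} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

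\bibitem{Tc} A. Tcaciuc, \emph{On quasinilpotent operators and the invariant subspace problem}, arXiv:1805.03277.

\bibitem{White} M. C. White, \emph{Analytic multivalued functions and spectral trace}, Math. Ann. \textbf{304} (1996), 669--683.

\end{thebibliography}

\end{document}
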